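\documentclass[10pt]{article}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{indentfirst}
\usepackage{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.9cm,bottom=2.9cm,a4paper]{geometry}

\title{\bf Exact Fragmentation Boundary and Final States of\\ Charged Anti-de Sitter Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the entropy criterion for the fragmentation of charged anti-de Sitter black holes in every dimension $D\geq4$, allowing any number of fragments and any division of mass and charge. The stability boundary is obtained in closed form. It has a corner for $D=4,5$ and none for $D\geq6$. In four dimensions the black hole is stable exactly when $\Phi^2\leq\min\{1,\sqrt2-r_h^2/\ell^2\}$, where $\Phi$ is the electric potential and $r_h$ the horizon radius. We find a sharp bound on the final entropy and show that, in the state of largest entropy, all fragments but at most one are identical. Their number is one of two explicit consecutive integers. These results assume additive masses. When the AdS potential energy is kept, the entropy gain disappears for separations of at least $\sqrt{(D-1)/(D-3)}\,r_h$, and this constant is optimal.
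\end{abstract}

\section{Introduction} \label{sec:1}

Black holes in anti-de Sitter (AdS) spacetime describe thermal states of a conformal field theory on the boundary \cite{Maldacena,Witten}, and their instabilities signal changes of phase. The Hawking-Page transition \cite{HP} is the basic example. With electric charge, the Reissner-Nordstr\"om-AdS (RN-AdS) black hole has a richer phase structure \cite{CEJM}, and it can develop charged scalar hair \cite{Gubser}. Within Einstein-Maxwell theory, numerical studies of its linear perturbations found no growing mode \cite{KZ}.

A non-perturbative test compares the entropy of a black hole with that of several black holes carrying the same conserved charges. Emparan and Myers used this test for ultraspinning black holes \cite{EM}. It has since been applied to rotating AdS black holes \cite{GL,McInnes1,McInnes2} and to quantum-corrected ones \cite{Cheng}, and a recent discussion that includes the kinematics of the fragments is \cite{Pants}. A large neutral AdS black hole gains entropy by splitting if the masses are simply added \cite{PR,Cadoni}, although Peet and Ross argued that this gain is not realized in the actual geometry \cite{PR}.

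The RN-AdS case was studied by Gwak, Lee and Ro \cite{GLR}. They considered two fragments with additive masses, evaluated the entropy ratio of the equal split for very small and very large black holes, and computed boundaries numerically for selected ratios and parameters. Both massive and near-extremal black holes were found to be unstable. The boundaries for different ratios cross each other, so no single ratio decides the stability. To our knowledge, the region that is stable in all channels and the preferred final state have not been determined.

In this paper, we determine both for all $D\geq4$. We prove that a black hole which is stable against splitting in two is stable against any splitting, and we give the boundary explicitly. We then find the number and form of the fragments that maximize the entropy. Finally, we examine the approximation that makes the masses additive. The AdS potential energy dropped in \cite{GLR} turns out to outweigh the entropy gain whenever the fragments are well separated. All derivations are analytic.

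The plan is as follows. Section \ref{sec:2} collects the thermodynamics of the black hole. Section \ref{sec:3.1} reduces the space of channels to one parameter. The exact boundary is derived in section \ref{sec:3.2} and the final state in section \ref{sec:3.3}. In section \ref{sec:3.4} the AdS potential is restored. Section \ref{sec:4} contains a summary.

\section{Charged Anti-de Sitter Black Holes} \label{sec:2}

We use the abbreviations
\begin{equation}
n=D-3,\qquad k=D-2,\qquad \kappa=\frac{D-1}{D-3},\qquad c=2^{1/k},
\end{equation}
and measure lengths in units of the AdS radius $\ell$. The RN-AdS metric is \cite{CEJM}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{D-2},\qquad
f(r)=1-\frac{2M}{r^n}+\frac{Q^2}{r^{2n}}+r^2 .
\end{equation}
The physical mass and charge are fixed multiples of $M$ and $Q$. The horizon radius $r_h$ is the largest positive root of
\begin{equation} \label{eq:mass}
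M=m(r,Q)\equiv\frac12\left(r^n+\frac{Q^2}{r^n}+r^{n+2}\right).
\end{equation}
The function $m$ is convex in $r^n$ and grows without bound. Hence, if $m(r,Q)\leq M$ for some $r>0$, then $(M,Q)$ is a black hole with $r_h\geq r$, and $r_h>r$ if $m(r,Q)<M$. The extremal mass is $M_{\rm ext}(Q)=\inf_r m(r,Q)$.

Dropping a constant factor from the Bekenstein-Hawking entropy, we write the first law as $dM=T\,dS+\Phi\,dQ$ with
\begin{equation} \label{eq:thermo}
S=r_h^k,\qquad \Phi=\frac{Q}{r_h^n},\qquad T=\frac{n(1-\Phi^2)+(n+2)r_h^2}{2k\,r_h}.
\end{equation}
A root of \eqref{eq:mass} is the outer horizon exactly when $T\geq0$, that is,
\begin{equation} \label{eq:ext}
\Phi^2\leq1+\kappa r_h^2 ,
\end{equation}
with equality at extremality. The Gibbs free energy is
\begin{equation} \label{eq:gibbs}
M-TS-\Phi Q=\frac{r_h^n}{2k}\left(1-\Phi^2-r_h^2\right),
\end{equation}
so the Hawking-Page line is $r_h^2+\Phi^2=1$.

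\section{Instability from Arbitrary Fragmentation} \label{sec:3}

Following \cite{GLR}, we first neglect the potential energy of the fragments. A \emph{channel} is any finite collection of RN-AdS black holes $(M_i,Q_i)$ with
\begin{equation} \label{eq:cons}
\sum_iM_i=M,\qquad \sum_iQ_i=Q .
\end{equation}
The charges may have either sign, and the unbroken black hole counts as a channel. The fragments have horizon radii $r_i$, potentials $\Phi_i$ and total entropy $S_f=\sum_ir_i^k$. We call the black hole \emph{unstable} if $S_f>S$ in some channel, and \emph{stable} otherwise. Allowing a loss of mass would not change this definition, since returning the mass to a fragment increases its entropy.

\subsection{Analytical Reduction of the Channels} \label{sec:3.1}

For any set of radii, define
\begin{equation}
X=\sum_ir_i^n,\qquad Y=\sum_ir_i^{n+2}.
\end{equation}
In a channel, $2M=X+Y+\sum_ir_i^n\Phi_i^2$ and $Q=\sum_ir_i^n\Phi_i$. We multiply the first relation by $X$ and apply Lagrange's identity to $XY-S_f^2$ and to $X\sum_ir_i^n\Phi_i^2-Q^2$. This gives
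\begin{equation} \label{eq:identity}
M^2-Q^2-S_f^2=(X-M)^2+\sum_{i<j}r_i^nr_j^n\left[(r_i-r_j)^2+(\Phi_i-\Phi_j)^2\right].
\end{equation}
Therefore every channel obeys
\begin{equation} \label{eq:bound}
S_f\leq\sqrt{M^2-Q^2}.
\end{equation}
Equality holds exactly when the fragments are identical and $X=M$, which means that they lie on the Hawking-Page line.

Next we eliminate the charges. Call a set of radii \emph{admissible} if
\begin{equation} \label{eq:adm}
X+\frac{Q^2}{X}+Y\leq2M ,
\end{equation}
and \emph{strictly admissible} if the inequality is strict. Two facts will be used repeatedly.
\begin{itemize}
\item[(A)] The radii of a channel are admissible, and strictly so unless all $\Phi_i$ are equal. This is the Cauchy-Schwarz inequality $X\sum_ir_i^n\Phi_i^2\geq Q^2$.
\item[(B)] An admissible set yields a channel with the same number of fragments and entropy at least $\sum_ir_i^k$. The entropy is strictly larger if the set is strictly admissible. To see this, take $Q_i=Qr_i^n/X$. Then $\sum_im(r_i,Q_i)\leq M$. Give each fragment the mass $m(r_i,Q_i)$, add the remaining mass to one of them, and use the remark below \eqref{eq:mass}.
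\end{itemize}

We are thus led to minimize $Y$ at fixed $X$ and $S_f$. Write
\begin{equation}
S_f=\sigma^k,\qquad X=a\,\sigma^n,\qquad Y=b\,\sigma^{n+2},
\end{equation}
where $a\geq1$ because $r_i\leq\sigma$. A \emph{standard} set consists of $N\geq1$ radii equal to $r_>$ and one radius $r_<=u\,r_>$ with $0\leq u<1$, the latter being absent when $u=0$. For a standard set,
\begin{equation} \label{eq:std}
a=\frac{N+u^n}{(N+u^k)^{n/k}},\qquad
\delta\equiv ab-1=\frac{Nu^n(1-u)^2}{(N+u^k)^2},\qquad
w\equiv\frac{r_>r_<}{\sigma^2}=\frac{u}{(N+u^k)^{2/k}} .
\end{equation}
To differentiate these, set $\sigma=1$ and use the parameter $\tau=r_<^k=1-Nr_>^k$, which increases with $u$:
\begin{equation}
\frac{da}{d\tau}=\frac nk\,\frac{r_>-r_<}{w},\qquad
\frac{db}{d\tau}=-\frac{n+2}{k}(r_>-r_<),\qquad
\frac{dw}{d\tau}=\frac{Nr_>^k-r_<^k}{kNw^n}.
\end{equation}
At fixed $N$, $a$ increases through $[N^{1/k},(N+1)^{1/k})$. So there is exactly one standard set for each $\sigma>0$ and $a\geq1$, and it defines a continuous function $b(a)$. With primes denoting $d/da$, we have for $0<u<1$
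\begin{equation} \label{eq:W}
b'=-\kappa w,\qquad
W\equiv a^3w'=\frac{(N+u^n)^3\,(N-u^k)}{nN\,(N+u^k)^2\,u^{n-1}(1-u)}>0 .
\end{equation}

\emph{The standard set is the unique minimizer of $Y$ at fixed $X$ and $S_f$.} In terms of the probabilities $r_i^k/S_f$, this is a known extremal property of R\'enyi entropies \cite{HT,Harremoes,SI}. We include a short proof by the classical method of counting sign changes \cite{KN}.

Let $C(s)$ be the number of radii larger than $s$ in a given set. Let $C_*(s)$ be the same function for the standard set with the same $X$ and $S_f$, and put $\Delta=C-C_*$. Since $\sum_ir_i^p=p\int_0^\infty s^{p-1}C\,ds$, the integrals of $s^{n-1}\Delta$ and $s^n\Delta$ vanish. For $s<r_>$, the function $C_*$ is $N$ or $N+1$. If $\Delta<0$ at such a point, then $C\leq N$ from there on, and $\Delta\leq0$ up to $r_>$. Hence there is $s_0\in[0,r_>]$ such that $\Delta\geq0$ on $(0,s_0)$, $\Delta\leq0$ on $(s_0,r_>)$ and $\Delta\geq0$ beyond $r_>$. It follows that
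\begin{equation} \label{eq:moment}
\frac{Y-Y_*}{n+2}=\int_0^\infty s^{n-1}(s-s_0)(s-r_>)\,\Delta(s)\,ds\geq0 ,
\end{equation}
with equality only if the two sets coincide.

For a standard set, the left side of \eqref{eq:adm} is $\sigma^nF(a;\sigma)$, where
\begin{equation} \label{eq:F}
F(a;\sigma)=a+\frac{Q^2}{\sigma^{2n}a}+\sigma^2b(a).
\end{equation}
The initial black hole has $2M=r_h^nF(1;r_h)$. We now show that
\begin{equation} \label{eq:crit}
\text{the black hole is unstable}\iff F(a;r_h)<F(1;r_h)\ \text{ for some }a>1 .
\end{equation}
The right side implies the left by (B). Conversely, take a channel with $S_f>S$. Replace each $r_i$ by $L$ radii $\lambda_j^{1/n}r_i$, where $\lambda_j\geq0$, $\sum_j\lambda_j=1$ and $L^{1/n}>S_f/S$. This leaves $X$ unchanged, and it multiplies $S_f$ by $\sum_j\lambda_j^{k/n}$ and $Y$ by $\sum_j\lambda_j^{\kappa}$. As $\lambda$ moves from $(1,0,\dots,0)$ to $(1/L,\dots,1/L)$, the entropy passes through $S$. At that point $Y$ has strictly decreased, so by (A) the set is strictly admissible and has $\sigma=r_h$. By \eqref{eq:moment} the corresponding standard set is also strictly admissible, which proves \eqref{eq:crit}.

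\subsection{Exact Boundary on \texorpdfstring{$M$-$Q$}{Mass-Charge} Diagram} \label{sec:3.2}

The difference in \eqref{eq:crit} factorizes as
\begin{equation} \label{eq:factor}
F(a;r_h)-F(1;r_h)=\frac{a-1}{a}\left[a-h(a)\,r_h^2-\Phi^2\right],\qquad
h(a)=\frac{a(1-b)}{a-1}=1-\frac{\delta}{a-1}.
\end{equation}
We have $h\leq1$, with equality for identical fragments, where $a=N^{1/k}$. Identical fragments of total entropy $S$ have radius $r_h/a$ and potential $\Phi/a$, so they obey \eqref{eq:ext}. Thus the split into $N\geq2$ identical pieces gains entropy exactly when
\begin{equation} \label{eq:equal}
r_h^2+\Phi^2>N^{1/k}.
\end{equation}

For $a\geq c$ we have $a-hr_h^2\geq c-r_h^2$, which is the value at $a=c$. Only the range $1<a\leq c$ is therefore needed, and this range describes two fragments. In the rest of this section $N=1$ and $0\leq u\leq1$. By \eqref{eq:W}, $h/a$ is the average of the increasing function $\kappa w$ over $[1,a]$. So $h/a$ increases from $0$ at $a=1$ to $1/c$ at $a=c$. We conclude that
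\begin{equation} \label{eq:main}
\text{the black hole is stable}\iff
\Phi^2\leq\Phi_c^2(r_h)\equiv\min_{1\leq a\leq c}\left[a-h(a)\,r_h^2\right],
\end{equation}
where a negative minimum means that no charge is stable. By (B), \emph{every unstable black hole already gains entropy in a channel with two fragments}.

Three consequences are immediate. First, $\Phi_c^2\leq1$, so every extremal black hole is unstable, however small it is. Second, $\Phi_c^2\geq1-r_h^2$, so every black hole with $r_h^2+\Phi^2\leq1$ is stable. Third, a neutral black hole is stable exactly when $r_h^2\leq\min(a/h)=c$, that is, when $M\leq\frac12(1+c)\,c^{n/2}$.

The position of the minimum in \eqref{eq:main} depends on the convexity of $h$, which changes with the dimension.

For $D=4$, the relation $r_>^2+r_<^2=\sigma^2$ gives $b=a(3-a^2)/2$, and so $h=a(a-1)(a+2)/2$. This function is convex, and the minimum is at an endpoint:
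\begin{equation} \label{eq:D4}
\Phi_c^2=\min\left\{1,\ \sqrt2-r_h^2\right\}.
\end{equation}
Substituting $\Phi=Q/r_h$ and using \eqref{eq:mass}, we find that the black hole is stable exactly when $|Q|\leq1/\sqrt2$ and
\begin{equation} \label{eq:D4MQ}
M_+\ \geq\ M\ \geq\
\begin{cases}
|Q|+\frac12|Q|^3, & Q^2\leq\sqrt2-1,\\[2pt]
M_-, & Q^2\geq\sqrt2-1,
\end{cases}
\qquad
M_\pm=\frac{1+\sqrt2}{2}\left(\frac{1\pm\sqrt{1-2Q^2}}{\sqrt2}\right)^{1/2}.
\end{equation}
The numerical values $1.4355$ and $0.706962$ in \cite{GLR}, for the largest mass and charge on the equal-split curve, approximate $2^{1/4}(1+\sqrt2)/2$ and $1/\sqrt2$. The branch $M=|Q|+\frac12|Q|^3$ arises from arbitrarily small fragments and is not reached at any fixed ratio.

Now let $D\geq5$. From \eqref{eq:W} and \eqref{eq:factor},
\begin{equation} \label{eq:derivs}
h'=\frac{\kappa a^2w-h}{a(a-1)},\qquad
\delta'=b-\kappa aw,\qquad
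\delta''=-2\kappa w-\frac{\kappa W}{a^2},\qquad
\delta'''=-\frac{\kappa W'}{a^2}.
\end{equation}
The sign of $h''$ is controlled by
\begin{equation} \label{eq:Z}
Z\equiv-(a-1)^3h''=(a-1)^2\delta''-2(a-1)\delta'+2\delta,\qquad
Z'=-\kappa\,\frac{(a-1)^2}{a^2}\,W' .
\end{equation}
As $u\to0$ we have $a-1\simeq u^n$, $h\simeq(n+2)u/k$ and $W\simeq u^{1-n}/n$. Therefore $Z\to0$ and $h'\to+\infty$ as $a\to1$. Put $u=e^{-2\theta}$, so that $\theta$ decreases as $a$ increases. Then
\begin{equation}
W=\frac2n\,\frac{\cosh^3n\theta}{\cosh^2k\theta}\,\frac{\sinh k\theta}{\sinh\theta}
=\frac2n\,\frac{\cosh^3n\theta}{\cosh^2k\theta}\sum_j\cosh j\theta,\qquad j=-n,-n+2,\dots,n .
\end{equation}
Since $\tanh(j\theta)/j$ decreases strictly with $j>0$, we obtain for $\theta>0$
\begin{align}
\frac{d\ln W}{d\theta}
&=3n\tanh n\theta-2k\tanh k\theta+\frac{\sum_jj\sinh j\theta}{\sum_j\cosh j\theta}
>\frac{\tanh n\theta}{n}\left[3n^2-2k^2+\frac{\sum_jj^2\cosh j\theta}{\sum_j\cosh j\theta}\right]\nonumber\\
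&\geq\frac{\tanh n\theta}{n}\left[3n^2-2k^2+\frac{n(n+2)}3\right]
=\frac{2\tanh n\theta}{3n}\,(2n+1)(n-3). \label{eq:cheb}
\end{align}
The second inequality is Chebyshev's sum inequality, with $n(n+2)/3$ the unweighted mean of $j^2$.

For $D\geq6$, equation \eqref{eq:cheb} gives $W'<0$. Hence $Z>0$ and $h$ is strictly concave. Its slope falls from $+\infty$ to $h'(c)=1/r_*^2$, where
\begin{equation} \label{eq:rstar}
r_*^2=\frac n2\,c\,(c-1).
\end{equation}
The minimum in \eqref{eq:main} is at $a=c$ for $r_h\geq r_*$. For $r_h<r_*$ it is at the unique solution of $h'=1/r_h^2$.

For $D=5$, put $\zeta=\cosh2\theta$. Then
\begin{equation}
W=\frac{2\zeta^3(2\zeta+1)}{(\zeta+1)(2\zeta-1)^2},\qquad
\frac{d\ln W}{d\zeta}=\frac{(2\zeta+3)(2\zeta^2-2\zeta-1)}{\zeta(\zeta+1)(4\zeta^2-1)} .
\end{equation}
The derivative changes sign once in $\zeta>1$, so $Z$ first rises from zero and then falls. At $a=c$ we have $\delta=0$, $\delta'=-1/c$ and $\delta''=-10/c^2$. This gives $Z(c)=(c-1)(10-8c)/c^2$, which is negative because $2^{1/3}>5/4$. Thus $h$ is strictly concave up to a point $a_0<c$ and strictly convex after it.

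The function $h+(c-a)h'-1$ has derivative $(c-a)h''$. It decreases from $+\infty$ on $(1,a_0)$ and increases to zero on $(a_0,c)$. It therefore has exactly one zero $a_*$ in $(1,c)$, and $a_*<a_0$. The tangent to $h$ at $a_*$ passes through $(c,1)$. It lies above $h$ on $[1,a_0]$ by concavity, and then on $[a_0,c]$ by convexity. For $D=5$ we define $r_*^2=1/h'(a_*)$, so that at $r_h=r_*$ the minimum in \eqref{eq:main} is attained at both $a_*$ and $c$. Since $h\leq1$, it stays at $c$ for $r_h>r_*$. For $r_h<r_*$ the value at $a_*$ is lower than that at $c$. The minimum is then interior, and it is the unique solution of $h'=1/r_h^2$ in the concave part.

Altogether, $\Phi_c^2=c-r_h^2$ for $r_h\geq r_*$. For $D\geq5$ and $r_h<r_*$, the boundary is the explicit curve
\begin{equation} \label{eq:param}
r_h^2=\frac{a(a-1)}{\kappa a^2w-h},\qquad \Phi_c^2=a-h\,r_h^2,\qquad 0<u<u_* ,
\end{equation}
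where $a$, $w$ and $h$ are given by \eqref{eq:std} and \eqref{eq:factor} with $N=1$. For $D\geq6$, $u_*=1$. For $D=5$, $u_*$ is the only point of $(0,1)$ at which this curve has $r_h^2+\Phi_c^2=c$. The boundary on the $M$-$Q$ diagram follows from $|Q|=r_h^n\Phi_c$ and $2M=r_h^n(1+\Phi_c^2+r_h^2)$.

The slope $d\Phi_c^2/d(r_h^2)$ equals $-h$ at the minimizing $a$. It jumps at $r_*$ for $D=4,5$ and is continuous for $D\geq6$. Table \ref{tab:boundary} lists the three cases.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
$D$ & $r_*^2$ & $\Phi_c^2$ for $r_h<r_*$ & marginal channel for $r_h<r_*$ & slope at $r_*$\\ \hline
$4$ & $\sqrt2-1$ & $1$ & infinitesimal fragment & jumps\\
$5$ & $1/h'(a_*)$ & equation \eqref{eq:param} & unequal pair & jumps\\
$\geq6$ & $\frac n2c(c-1)$ & equation \eqref{eq:param} & unequal pair & continuous
\end{tabular}
\caption{The stability boundary over all channels. For $r_h\geq r_*$ it is $r_h^2+\Phi^2=2^{1/(D-2)}$ in every dimension, and the marginal channel is the equal split.}
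\label{tab:boundary}
\end{table}

\subsection{Fragmentation Ratios of the Final State} \label{sec:3.3}

We now maximize $S_f$ over all channels. We assume $r_h^2+\Phi^2>1$, or equivalently $M>r_h^n$, which includes every unstable black hole.

The admissible standard sets with $\sigma\geq r_h$ form a nonempty compact region of the $(\sigma,a)$ plane, because $\sigma^na\leq2M$. By (A), (B) and \eqref{eq:moment}, the largest $\sigma^k$ in this region is the largest entropy $S_{\max}$ of any channel, and it is attained. By (B), no strictly admissible set has entropy $S_{\max}$. Hence, \emph{in every maximizing channel the fragments have a common potential, their radii form a standard set, and $a$ minimizes $F(\,\cdot\,;\sigma)$}.

To count the fragments, define $\nu$ by $Y=\nu^{-2/n}X^\kappa$. For a standard set,
\begin{equation} \label{eq:nu}
\nu=\frac{(N+u^n)^{(n+2)/2}}{(N+u^{n+2})^{n/2}} .
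\end{equation}
This equals $N$ at $u=0$. For $0<u<1$ it exceeds $N$, and it is less than $N+1$ by the power mean inequality. The number of fragments is therefore $\lceil\nu\rceil$. For real $\nu\geq1$, let $X_\nu$ be the largest root of
\begin{equation} \label{eq:Xnu}
X+\frac{Q^2}{X}+\nu^{-2/n}X^\kappa=2M .
\end{equation}
The left side is convex in $X$ and decreasing in $\nu$. So $X_\nu$ increases strictly from $X_1=r_h^n$, and it is the only root with $X\geq X_1$. A maximizing channel has $X=a\sigma^n\geq X_1$, and thus $X=X_\nu$. Using $XY=(1+\delta)S_f^2$, its entropy is
\begin{equation} \label{eq:Snu}
S_f=\frac{S_\nu}{\sqrt{1+\delta}},\qquad
S_\nu^2\equiv\nu^{-2/n}X_\nu^{\kappa+1}=M^2-Q^2-(X_\nu-M)^2 .
\end{equation}
Conversely, for any $N$ and $u$ the standard set with $X=X_\nu$ is admissible and has this entropy. In particular $S_{\max}\geq S_\nu$ for every integer $\nu\geq1$.

Since $M>X_1$, we have $X_\nu=M$ at
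\begin{equation} \label{eq:nu0}
\nu_0=\frac{M^{D-2}}{(M^2-Q^2)^{(D-3)/2}}>1 .
\end{equation}
The function $S_\nu$ increases strictly up to $\nu_0$ and decreases strictly afterwards. As $\delta\geq0$, a maximizing channel must have $\lfloor\nu_0\rfloor\leq\nu\leq\lceil\nu_0\rceil$. We conclude that \emph{the number of fragments is $\lfloor\nu_0\rfloor$ or $\lceil\nu_0\rceil$}, and that
\begin{equation} \label{eq:Smax}
S_{\max}=\max_{0\leq u\leq1}\frac{S_{\nu(u)}}{\sqrt{1+\delta(u)}},\qquad N=\lfloor\nu_0\rfloor .
\end{equation}
From $X_{\lceil\nu_0\rceil}\geq M$ and the first expression for $S_\nu$, we also get
\begin{equation} \label{eq:twosided}
\left(\frac{\nu_0}{\lceil\nu_0\rceil}\right)^{1/n}\sqrt{M^2-Q^2}\ \leq\ S_{\max}\ \leq\ \sqrt{M^2-Q^2}.
\end{equation}
The bound \eqref{eq:bound} is thus attained whenever $\nu_0$ is an integer. Since $\nu_0\geq M$, the ratio of the two bounds in \eqref{eq:twosided} tends to one at large mass, uniformly in the charge. Equation \eqref{eq:identity} for the unbroken black hole gives $\sqrt{M^2-Q^2}/S\geq(r_h^2+\Phi^2-1)/(2r_h)$. So $S_{\max}/S$ grows without bound, whereas the equal split of \cite{GLR} gives the limiting ratio $2^{1/(D-1)}$.

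It remains to see when the smaller fragment is present. Suppose that a maximizing channel has $0<u<1$, so that $N=\lfloor\nu_0\rfloor$. Write $\Psi=|Q|/\sigma^n$ and $y=\kappa\sigma^2$. At the minimum of $F$,
\begin{equation} \label{eq:stationary}
F'=1-\frac{\Psi^2}{a^2}-yw=0,\qquad a^3F''=2\Psi^2-yW\geq0 .
\end{equation}
The first equation reads $\kappa r_>r_<=1-Q^2/X^2$. By \eqref{eq:thermo}, it says that the two kinds of fragment have the same temperature.

Because $\sigma\geq r_h$, equation \eqref{eq:ext} gives $\Psi^2\leq\Phi^2\leq1+y$. Both $a^{-2}$ and $w$ are at most $N^{-2/k}$, so the first condition in \eqref{eq:stationary} implies $1+2y\geq N^{2/k}$. Next, $nu^{n-1}(1-u)\leq1-u^n$ gives $W\geq(N-u^k)/(1-u^n)\geq N$, so the second condition implies $Ny\leq2(1+y)$. Eliminating $y$, we obtain
\begin{equation} \label{eq:remnant}
N\tanh\left(\frac{\ln N}{D-2}\right)\leq2 .
\end{equation}
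\emph{If $N=\lfloor\nu_0\rfloor$ violates \eqref{eq:remnant}, all the fragments are identical.} Their mass and charge ratios are then both $1/\lfloor\nu_0\rfloor$ or both $1/\lceil\nu_0\rceil$. By \eqref{eq:Snu}, the two choices have equal entropy when $X_N+X_{N+1}=2M$, which happens on the curve
\begin{equation}
M=\frac{\sigma^n}{2}\left[N^{1/k}+(N+1)^{1/k}\right],\qquad
Q^2=\sigma^{2n}\left[\big(N(N+1)\big)^{1/k}-\sigma^2\right].
\end{equation}

In four dimensions we can go further. Keep the assumption $0<u<1$. Equation \eqref{eq:remnant} gives $N\leq3$, and so $2|Q|\leq\nu_0<4$. For $n=1$,
\begin{equation}
\frac{d\ln W}{du}=\frac{3}{N+u}+\frac1{1-u}-\frac{2u}{N-u^2}-\frac{4u}{N+u^2}
\geq\frac4{N+u}-\frac{4u}{N+u^2}>0 .
\end{equation}
Hence $F''>0$ between $a=\sqrt N$ and the minimum. It follows that $F'<0$ at $u=0$, which means $\Psi>\sqrt N$. At the minimum, \eqref{eq:stationary} gives $\Psi<a$. The standard set with the same $\sigma$ and with $a=\Psi$ therefore has the same $N$. This set has $X=|Q|$ and $Y\leq r_>^2X\leq X^3/N^2$, so the minimality of $F$ gives
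\begin{equation} \label{eq:upperM}
M\leq|Q|+\frac{|Q|^3}{2N^2}.
\end{equation}
Let $\varphi$ be the magnitude of the potential of the extremal black hole with charge $Q$. Then $Q^2=\varphi^2(\varphi^2-1)/3$ and $M_{\rm ext}=|Q|(1+2\varphi^2)/(3\varphi)$, and $0<|Q|<2$ means $1<\varphi<2$. We find
\begin{equation}
\frac{M_{\rm ext}}{|Q|}-1-\frac{Q^2}8=\frac{\varphi-1}{24\varphi}\left[8(2\varphi-1)-\varphi^3(\varphi+1)\right]>0 ,
\end{equation}
since the bracket is concave, positive at $\varphi=1$ and zero at $\varphi=2$. For $N\geq2$ this contradicts \eqref{eq:upperM} and $M\geq M_{\rm ext}$. So $N=1$ and $|\Phi|\geq\Psi>1$.

Thus, \emph{for $D=4$ the final state consists of identical black holes, except that it can be an unequal pair when $|\Phi|>1$ and $\nu_0<2$}. For this pair, $X=r_>+r_<$ and $3r_>r_<=1-Q^2/X^2$, which lead to
\begin{equation}
X^4-2MX+2Q^2=0,\qquad S_{\max}=\frac23\left(X^2-1+\frac MX\right).
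\end{equation}
The exception does occur. A black hole with $1<\Phi^2\leq\sqrt2-r_h^2$ is unstable by \eqref{eq:D4}, but by \eqref{eq:equal} it gains nothing from any identical split.

\subsection{Stability with the AdS Potential} \label{sec:3.4}

A test body of mass $M_i$ at radius $R_i$ in AdS has energy at least $M_i\sqrt{1+R_i^2}$. The conservation law \eqref{eq:cons} is obtained in \cite{GLR} by taking $r_h\ll R_i\ll1$ and replacing the square root by one. We now keep it. One fragment stays at the center, at least one is displaced, and
\begin{equation} \label{eq:cons2}
M\geq M_1+\sum_{i\geq2}M_i\sqrt{1+R_i^2},\qquad Q=\sum_iQ_i .
\end{equation}
We will show that, for any number of fragments,
\begin{equation} \label{eq:redshift}
R_i\geq\sqrt{\frac{D-1}{D-3}}\;r_h\ \text{ for all }i\geq2\qquad\Longrightarrow\qquad S_f<S .
\end{equation}

If $r_h^2+\Phi^2\leq1$, the black hole is stable in the sense of section \ref{sec:3.2}. Here $\sum_iM_i<M$, and adding the missing mass to one fragment gives a channel with entropy strictly larger than $S_f$. Hence $S_f<S$.

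Now let $r_h^2+\Phi^2>1$. With $T$ and $\Phi$ those of the initial black hole and $S_i=r_i^k$, completing the square in $\Phi_1$ gives
\begin{equation}
M_1-TS_1-\Phi Q_1\geq P(r_1),\qquad P(r)=\frac{r^n}2\left(1-\Phi^2-2Tr+r^2\right).
\end{equation}
The derivative is $dP/dr=\frac{n+2}2r^{n-1}(r-r_h)(r-r_s)$, where $r_s=(1-\Phi^2)/(\kappa r_h)<r_h$. Moreover $P(r_h)$ is the free energy \eqref{eq:gibbs}, which is below $P(0)=0$. So $r_h$ minimizes $P$ on $[0,\infty)$, and
\begin{equation} \label{eq:central}
M_1-TS_1-\Phi Q_1\geq M-TS-\Phi Q .
\end{equation}

At fixed $r_h$, the quantity $T^2+\Phi^2$ is convex in $\Phi^2$. It equals $1$ at $\Phi^2=1-r_h^2$ and $1+\kappa r_h^2$ at extremality. Hence $T^2+\Phi^2\leq1+R_i^2$, with strict inequality if $T>0$. Applying \eqref{eq:bound} to each displaced fragment gives $M_i\geq\sqrt{S_i^2+Q_i^2}$, and the Cauchy-Schwarz inequality yields
\begin{equation} \label{eq:displaced}
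M_i\sqrt{1+R_i^2}>TS_i+\Phi Q_i .
\end{equation}
This is strict for $T=0$ as well, because $M_i>|Q_i|$. Adding \eqref{eq:central} and \eqref{eq:displaced} and using \eqref{eq:cons2}, we get $T(S-S_f)>0$. For $T>0$ this proves \eqref{eq:redshift}. For $T=0$ it shows that no such final state exists.

The constant in \eqref{eq:redshift} is optimal for every extremal black hole. Take $Q>0$ and $R^2<\kappa r_h^2$, so that $\gamma=\sqrt{1+R^2}<\Phi$. Place at $R$ a small fragment with radius $r_2$, charge $q=r_2^n$ and mass $q(1+r_2^2/2)$. The central black hole is left with mass $M-\gamma q+o(q)$, while $m(r_h,Q-q)=M-\Phi q+O(q^2)$. For small $q$ its horizon is larger than $r_h$, and the entropy increases.

Equation \eqref{eq:cons2} still omits the gravitational and electric forces between the fragments. These can be included for a test fragment $(M_2,Q_2)$ in the field of the black hole, whose energy at radius $R$ satisfies $E\geq M_2\sqrt{f(R)}+QQ_2/R^n$. We will show that
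\begin{equation} \label{eq:probe}
R\geq2r_h,\quad r_2\leq r_h\qquad\Longrightarrow\qquad E>TS_2+\Phi Q_2 .
\end{equation}
By the first law, the black hole then loses more entropy than the fragment carries away. An extremal black hole would be left below the extremal mass.

Put $z=(r_h/R)^n$, $V=\Phi(1-z)$, $v=r_2\sqrt{f(R)}$ and $\mu=1-\Phi^2-r_h^2$. Completing the square in $\Phi_2$ gives
\begin{equation}
E-TS_2-\Phi Q_2\geq\frac{r_2^n\,B}{2\sqrt f},\qquad B=f-V^2+v^2-2Tv ,
\end{equation}
where
\begin{equation}
f-V^2=\mu(1-z)+R^2+r_h^2-2r_h^2z,\qquad T=r_h+\frac{n\mu}{2kr_h}.
\end{equation}
For $\mu\leq0$ we use $B\geq f-V^2-T^2$, which is concave in $\mu$. At $\mu=0$ it equals $R^2-2r_h^2z$. At the extremal value $\mu=-2kr_h^2/n$ it equals $R^2-\kappa r_h^2+2r_h^2z/n$. Both are positive, since $R^2\geq4r_h^2$ and $\kappa\leq3$.

For $0<\mu<1$ we write
\begin{equation}
B=\mu\left[1-z-\frac{nv}{kr_h}\right]+(v-r_h)^2+R^2-2r_h^2z .
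\end{equation}
Here $f=(1-z)(1-\Phi^2z)-r_h^2z+R^2\leq1-z+R^2$, so $v/r_h\leq(1+f)/2\leq1-z/2+R^2/2$. Since $z\leq2^{-n}\leq2/(n+2)$, the square bracket is at least $-R^2/2$. Therefore $B\geq R^2/2-2r_h^2z>0$, which proves \eqref{eq:probe}.

\section{Summary and Discussion} \label{sec:4}

We solved the fragmentation problem posed in \cite{GLR} in all dimensions $D\geq4$, without restricting the number of fragments or their mass and charge ratios. With additive masses, stability is decided by two-body channels. The stable region is given by \eqref{eq:D4MQ} in four dimensions and by table \ref{tab:boundary} in general. It contains every black hole with $r_h^2+\Phi^2\leq1$ and no extremal black hole. Its boundary has a corner for $D=4,5$ and a continuous slope for $D\geq6$.

The state of largest entropy has $\lfloor\nu_0\rfloor$ or $\lceil\nu_0\rceil$ fragments, with $\nu_0$ given by \eqref{eq:nu0}. They share one potential and one temperature, and at most one is smaller than the others. That smaller fragment is excluded for sufficiently massive black holes by \eqref{eq:remnant}, and in four dimensions it can occur only in a pair. When it is present for $D\geq5$, its size is given by the one-variable problem \eqref{eq:Smax}, which we have not solved in closed form.

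The additive criterion should not be read as a physical decay. Equations \eqref{eq:redshift} and \eqref{eq:probe} show that the entropy gain is absent throughout the regime $r_h\ll R\ll\ell$ used to justify it. The neglected potential energy is small there compared with the mass, but it is always large enough to cancel the gain. This gives a quantitative counterpart, with charge, of the objection of Peet and Ross \cite{PR}. It also agrees with the holographic argument for the charged Penrose inequality in AdS \cite{EH}, and with the neutral inequality for maximal initial data in $D=4$ obtained in \cite{OpenAI}.

Our statements concern the energy balances \eqref{eq:cons} and \eqref{eq:cons2} and the test-particle limit. They do not describe the nonlinear geometry of comparable fragments at separations of order $r_h$, or the dynamics of a splitting horizon. The corresponding problem for rotating black holes, where orbital angular momentum opens further channels, remains to be treated.

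\end{document}
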